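# $L^p$ convergence rates of implicit Milstein type methods for SDEs with non-Lipschitz coefficients, with sharp thresholds for the 3/2 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $(\theta,\eta)$-implicit Milstein methods for stochastic differential equations (SDEs) whose drift and diffusion may grow superlinearly. Wang proved mean-square convergence of order one for these methods and left the $L^p$ rate open. For every real $p\ge2$ we bound the $L^p$ norm of the maximal error over the grid by residuals of the exact solution. Under polynomial growth this gives order one, with a weaker moment condition than Wang's when $p=2$. For the 3/2 volatility model we determine exactly when the double implicit scheme has order one in $L^p$. The condition is $\alpha/\beta^2>p-1$ at fixed times and $\alpha/\beta^2>p-\frac12$ for the maximal error. When it fails, no method using the same Brownian increments has order one. In particular, the known mean-square condition $\alpha/\beta^2\ge\frac52$ improves to the optimal $\alpha/\beta^2>1$. We also treat the Lotka–Volterra and Ait-Sahalia models.

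## 1. Introduction

Many SDEs in finance and ecology have coefficients that are not globally Lipschitz. Two standard examples on $(0,\infty)$ are the 3/2 volatility model
$$dX_t=X_t(\mu-\alpha X_t)\,dt+\beta X_t^{3/2}\,dW_t \tag{1.1}$$
and the Ait-Sahalia model
$$dX_t=(\alpha_{-1}X_t^{-1}-\alpha_0+\alpha_1X_t-\alpha_2X_t^\kappa)\,dt+\sigma X_t^\rho\,dW_t. \tag{1.2}$$
All parameters are positive, $\kappa,\rho>1$, and $X_0=x_0>0$. The Euler–Maruyama method can diverge for equations of this kind [8]. Modified explicit Milstein schemes converge with order one in $L^p$ [10], while implicit schemes are of interest for stiff problems and for preserving positivity.

This article concerns the implicit Milstein methods (2.2) below. They were introduced for scalar equations by Higham, Mao and Szpruch [6] and for systems by Wang [18]. Wang bounded the mean-square error by residuals of the exact solution, deduced order one, and posed the $L^p$ rate as a problem for future work. For superlinear diffusion, the related results on split-step and theta Milstein methods [1, 20] are also mean-square results. Liu [11] obtained $L^p$ rates for the backward Euler method, with globally Lipschitz diffusion.

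Our contributions are as follows.

(i) Theorem 3.3 and Corollary 3.7 extend Wang's error bound to every $p\ge2$ and place the maximum over time inside the expectation. For $p=2$ no stronger monotonicity condition is needed.

(ii) Theorem 4.2 gives order one in the same norm, using moments of order $p(2\gamma-1)$, where $\gamma$ is the growth exponent of the drift. For $p=2$ this is $4\gamma-2$, compared with $6\gamma-4$ in [18].

(iii) Theorems 5.1 and 5.2 identify the exact range of $\lambda=\alpha/\beta^2$ in which order one holds for (1.1). The table compares them with earlier order-one results for various schemes.

| Result | Admissible $p$ | Condition for $p=2$ |
|---|---|---|
| Neuenkirch–Szpruch [14], Wu–Liu–Xu [19] | $p<(\lambda+1)/3$ | $\lambda>5$ |
| Hu–Hu–Xiao [7] | $p<(4\lambda+2)/7$ | $\lambda>3$ |
| Wang [18] | $p=2$ | $\lambda\ge5/2$ |
| Here, maximal error (sharp) | $2\le p<\lambda+\frac12$ | $\lambda>3/2$ |
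| Here, fixed times (sharp) | $2\le p<\lambda+1$ | $\lambda>1$ |

(iv) For (1.2) with $\kappa+1=2\rho$, Theorem 5.6 lowers Wang's mean-square requirement $\alpha_2/\sigma^2\ge2\kappa-\frac32$ to $\alpha_2/\sigma^2>\kappa-\frac12$. His second requirement is unchanged.

We retain Wang's error variable and residual; the related notions of stability and consistency appear in [1]. The step from $L^2$ to $L^p$ uses Nelson's hypercontractivity theorem [13] and the 2-smoothness of $L^p$ [15, 16]. The sharp upper bounds also use a state-dependent dissipation rate and a weight depending on the remaining time. The lower bounds use two Brownian motions that agree on the grid, an idea taken from [5, 12]. General lower bounds for scalar SDEs are given in [4].

Section 2 introduces the schemes, and Section 3 proves the error bound. Section 4 derives convergence rates in $\mathbb R^d$. Section 5 treats the models on $(0,\infty)$.

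## 2. SDEs and the schemes

We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\varphi'$ for the Jacobian of $\varphi$. Fix $p\ge2$, $T>0$ and $h_0\in(0,1]$. Let $h=T/N\le h_0$, $t_n=nh$ and $\mathbb E_n=\mathbb E(\cdot\mid\mathcal F_{t_n})$. Positive constants $c,C$ may change from line to line. They do not depend on $h$, on time indices, or on the points $x,y$ at which an estimate is evaluated.

Let $D\subset\mathbb R^d$ be open and let $W$ be an $m$-dimensional $(\mathcal F_t)$-Brownian motion. Consider
$$dX_t=f(X_t)\,dt+g(X_t)\,dW_t,\qquad t\in(0,T], \tag{2.1}$$
where $f$ is continuous and $g=(g_1,\dots,g_m)$ is $C^1$ on $D$. Put
$$\mathcal L^ig_j=g_j'g_i,\qquad G=\sum_j\mathcal L^jg_j,\qquad \Phi_n(x)=g(x)\Delta W_n+\sum_{i,j}\mathcal L^ig_j(x)\int_{t_n}^{t_{n+1}}(W^i_t-W^i_{t_n})\,dW^j_t,$$
where $\Delta W_n=W_{t_{n+1}}-W_{t_n}$. For $\theta,\eta\in[0,1]$ the scheme is given by $Y_0=X_0$ and
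$$Y_{n+1}=Y_n+\theta hf(Y_{n+1})+(1-\theta)hf(Y_n)+\Phi_n(Y_n)-\tfrac{\eta h}2\big(G(Y_{n+1})-G(Y_n)\big). \tag{2.2}$$
With $F=\theta f-\frac\eta2G$ and $\Psi(x)=x-hF(x)$, this reads $\Psi(Y_{n+1})=\Psi(Y_n)+hf(Y_n)+\Phi_n(Y_n)$. The residual of the exact solution is
$$R_{n+1}=\Psi(X_{t_{n+1}})-\Psi(X_{t_n})-hf(X_{t_n})-\Phi_n(X_{t_n}).$$

For $x,y\in D$ define
$$J=\Psi(x)-\Psi(y),\qquad A=J+h\big(f(x)-f(y)\big),\qquad M=\Phi_0(x)-\Phi_0(y).$$
Let $J_k,A_k$ be the values of $J,A$ at $(X_{t_k},Y_k)$, and let $M_k=\Phi_k(X_{t_k})-\Phi_k(Y_k)$. Then
$$J_0=0,\qquad J_{k+1}=A_k+M_k+R_{k+1}. \tag{2.3}$$
Given $\mathcal F_{t_k}$, the variable $M_k$ has the law of $M$ at $(x,y)=(X_{t_k},Y_k)$. Finally, put $e_n=X_{t_n}-Y_n$.

## 3. Upper $L^p$ error bounds for the schemes

We work under two assumptions. The first will later be deduced from Wang's monotonicity conditions. Its function $\omega$ allows the scheme to contract more strongly in some parts of $D$.

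**Assumption 3.1 (One-step $L^p$ stability).** There are constants $\varsigma>1$, $K,C_0\ge0$, $c_0\in(0,\frac12]$ and a Borel function $\omega:D\to[1,\infty)$ such that, with $w(x)=\min\{h\omega(x),1\}$,
$$|x-y|\le C_0|J|,\qquad \|A+\varsigma M\|_p\le\big(1+Kh-c_0w(x)\big)|J|$$
for all $x,y\in D$ and $h\le h_0$.

**Assumption 3.2 (Well-posedness).** Equation (2.1) and the scheme (2.2) have adapted $D$-valued solutions.

**Theorem 3.3 (Upper $L^p$ error bounds).** *Let Assumptions 3.1 and 3.2 hold. Put $w_k=w(X_{t_k})$ and*
$$\mathcal E_k=w_k^{1-p}\,|\mathbb E_kR_{k+1}|^p+w_k^{1-p/2}\,\mathbb E_k|R_{k+1}|^p.$$
*If the residuals belong to $L^p$, then*
$$\mathbb E\max_{0\le n\le N}|e_n|^p\le C\sum_{k=0}^{N-1}\mathbb E\,\mathcal E_k .$$

The proof follows two lemmas. The first collects known inequalities [13, 15, 16].

**Lemma 3.4.** *Let $a\in\mathbb R^d$.*

*(i) If $\zeta\in L^p$ is centered, then $\|a+\zeta\|_p^2\le|a|^2+(p-1)\|\zeta\|_p^2$.*

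*(ii) If the components of $\zeta_1$ and $\zeta_2$ lie in the first and second Wiener chaos respectively, then*
$$\|a+\zeta_1+\zeta_2\|_p^2\le|a|^2+(p-1)\|\zeta_1\|_2^2+(p-1)^2\|\zeta_2\|_2^2 .$$

*Proof of Lemma 3.4.* For (i), assume $a\neq0$ and put $\phi(t)=\mathbb E|a+t\zeta|^p>0$. Then $\phi'(0)=0$, and Hölder's inequality gives $\phi''\le p(p-1)\phi^{1-2/p}\|\zeta\|_p^2$. Hence $(\phi^{2/p})''\le2(p-1)\|\zeta\|_p^2$. Integrating twice proves (i).

For (ii), let $P$ be the Ornstein–Uhlenbeck operator that multiplies the $k$th chaos by $(p-1)^{-k/2}$. Nelson's theorem states that $\|PZ\|_p\le\|Z\|_2$. Since $P$ is a Markov operator, $|PZ|\le P|Z|$, so the estimate also holds for vector-valued $Z$. Take $Z=a+\sqrt{p-1}\,\zeta_1+(p-1)\zeta_2$. ∎

Write $\Delta\varphi=\varphi(x)-\varphi(y)$. The iterated integrals in $\Phi_0$ are orthogonal and have second moment $h^2/2$. Thus (ii) gives $\|M\|_p\le(p-1)\|M\|_2$ and
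$$\|A+\varsigma M\|_p^2\le|A|^2+\varsigma^2(p-1)h|\Delta g|^2+\varsigma^2(p-1)^2\frac{h^2}2\sum_{i,j}|\Delta\mathcal L^ig_j|^2. \tag{3.1}$$

**Lemma 3.5.** *Let $\varsigma>1$, $a\in\mathbb R^d$ and $M,R\in L^p$ with $\mathbb EM=0$. If $B\ge\|a+\varsigma M\|_p$ and $u\in(0,1]$, then*
$$\mathbb E|a+M+R|^p\le(1+u)B^p-cB^{p-2}\|M\|_2^2+C\big(u^{1-p}|\mathbb ER|^p+u^{1-p/2}\,\mathbb E|R|^p\big),$$
*where $c,C$ depend only on $p$ and $\varsigma$. No independence of $M$ and $R$ is required.*

*Proof of Lemma 3.5.* Comparing the $L^2$ and $L^p$ norms gives
$$|a|^2+\|M\|_2^2\le B^2. \tag{3.2}$$
Let $\varepsilon=(1-1/\varsigma)/2$ and $\tilde R=R-\mathbb ER$. We have the convex combination
$$a+M+\tilde R=\varsigma^{-1}(a+\varsigma M)+\varepsilon a+\varepsilon(a+\tilde R/\varepsilon).$$
Convexity of $\|\cdot\|_p^2$, Lemma 3.4(i) and (3.2) yield
$$\|a+M+\tilde R\|_p^2\le B_1^2+C\|R\|_p^2,\qquad B_1^2:=B^2-2\varepsilon\|M\|_2^2\ge0.$$
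For $r\ge1$ and $v_1,v_2\ge0$ one has $(v_1+v_2)^r\le(1+u/3)v_1^r+C_ru^{1-r}v_2^r$. Use this with $r=p$ to separate $\mathbb ER$, and then with $r=p/2$. The assertion follows from $(1+u/3)^2\le1+u$ and $B_1^p\le B^p-2\varepsilon B^{p-2}\|M\|_2^2$. ∎

*Proof of Theorem 3.3.* Put $\mathcal R=\sum_k\mathbb E\mathcal E_k$, which is finite because $w_k\ge h$. Let $S_k^2=\mathbb E_k|M_k|^2$. Apply Lemma 3.5 to (2.3), conditionally on $\mathcal F_{t_k}$, with $u=c_0w_k$ and $B=(1+Kh-u)|J_k|\ge|J_k|/2$. Since $(1+u)(1+Kh-u)^p\le e^{pKh}-u/2$, we get
$$\mathbb E_k|J_{k+1}|^p+c\big(w_k|J_k|^p+|J_k|^{p-2}S_k^2\big)\le e^{pKh}|J_k|^p+C\mathcal E_k .$$
By induction, every $J_k$ belongs to $L^p$. Gronwall's inequality followed by summation gives
$$\max_k\mathbb E|J_k|^p+\sum_{k<N}\mathbb E\big[w_k|J_k|^p+|J_k|^{p-2}S_k^2\big]\le C\mathcal R. \tag{3.3}$$

It remains to bring the maximum inside the expectation. We use the Taylor estimate
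$$\big||a+z|^p-|a|^p-p|a|^{p-2}\langle a,z\rangle\big|\le C\big(|a|^{p-2}|z|^2+|z|^p\big). \tag{3.4}$$
By (3.2), both $|A_k|$ and $S_k$ are at most $(1+Kh)|J_k|$. With $\zeta_k=M_k+R_{k+1}-\mathbb E_kR_{k+1}$, it follows that
$$|J_{k+1}|^p\le|J_k|^p+p|A_k|^{p-2}\langle A_k,\zeta_k\rangle+CQ_k,$$
where
$$Q_k=h|J_k|^p+|J_k|^{p-1}|\mathbb E_kR_{k+1}|+|J_k|^{p-2}\big(|M_k|^2+|R_{k+1}|^2\big)+|M_k|^p+|R_{k+1}|^p .$$
We have $\mathbb E_k|M_k|^p\le CS_k^p\le C|J_k|^{p-2}S_k^2$ and $h\le w_k\le1$. Young's inequality therefore gives
$$\mathbb E_kQ_k+|J_k|^{p-2}\mathbb E_k|\zeta_k|^2\le C\big(w_k|J_k|^p+|J_k|^{p-2}S_k^2+\mathcal E_k\big).$$
By (3.3), the expectations of the left sides sum to at most $C\mathcal R$. Let $\mathcal J=\mathbb E\max_n|J_n|^p<\infty$. Davis's martingale inequality and the Cauchy–Schwarz inequality now give
$$\mathcal J\le C\mathcal R+C\,\mathbb E\Big(\sum_k|J_k|^{2p-2}|\zeta_k|^2\Big)^{1/2}\le C\mathcal R+C(\mathcal J\mathcal R)^{1/2}.$$
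Hence $\mathcal J\le C\mathcal R$. Since $|e_n|\le C_0|J_n|$, the proof is complete. ∎

The following sufficient condition is, for $p=2$, Assumption 3.1 of [18] together with a stepsize restriction.

**Assumption 3.6 (Generalized monotonicity).** There are $q>p$, $\varrho>(p-1)^2$ and $L_1,L_2\ge0$ with $L_2h_0<1$ such that, for $x,y\in D$ and $h\le h_0$,
$$2\langle x-y,\Delta f\rangle+(q-1)|\Delta g|^2+\frac{\varrho h}2\sum_{i,j}|\Delta\mathcal L^ig_j|^2+\eta h\langle\Delta G,\Delta f\rangle+(1-2\theta)h|\Delta f|^2\le L_1|x-y|^2,$$
$$\langle x-y,\Delta F\rangle\le L_2|x-y|^2 .$$

**Corollary 3.7.** *Assumption 3.6 implies Assumption 3.1 with $\omega=1$. If Assumption 3.2 also holds and the residuals belong to $L^p$, then*
$$\mathbb E\max_{n\le N}|e_n|^p\le C\sum_{i=1}^N\Big(h^{1-p/2}\,\mathbb E|R_i|^p+h^{1-p}\,\mathbb E|\mathbb E_{i-1}R_i|^p\Big).$$

*Proof of Corollary 3.7.* The second condition gives $|x-y|\le C_0|J|$ with $C_0=(1-L_2h_0)^{-1}$. Expanding the square gives
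$$|A|^2=|J|^2+h\big[2\langle x-y,\Delta f\rangle+\eta h\langle\Delta G,\Delta f\rangle+(1-2\theta)h|\Delta f|^2\big].$$
Choose $\varsigma>1$ with $\varsigma^2(p-1)\le q-1$ and $\varsigma^2(p-1)^2\le\varrho$. By (3.1), $\|A+\varsigma M\|_p^2\le(1+L_1C_0^2h)|J|^2$. Thus Assumption 3.1 holds with $c_0=\frac12$ and $K=(1+L_1C_0^2)/2$. Apply Theorem 3.3. ∎

For $p=2$, the right side in Corollary 3.7 is that of [18, Theorem 3.3].

When $\eta=0$ and $\theta\ge\frac12$, the monotonicity condition of [1] (see [18, Assumption 3.6]) allows every $\varrho$ once $h_0$ is small. In that case the only extra requirement is $q>p$.

## 4. $L^p$ convergence rates under globally polynomial growth conditions

**Assumption 4.1 (Polynomial growth and coercivity).** Let $D=\mathbb R^d$ and let $f$, $\eta G$ and $g_j$ be $C^1$. There are $\gamma\ge1$ and $p^*\ge p(2\gamma-1)$ such that $X_0\in L^{p^*}$ and
$$\langle x,f(x)\rangle+\tfrac{p^*-1}2|g(x)|^2\le C(1+|x|^2),$$
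$$|\varphi'(x)-\varphi'(y)|\le C(1+|x|+|y|)^{\gamma-2}|x-y|\quad\text{for }\varphi\in\{f,\eta G\},$$
$$|g_j'(x)-g_j'(y)|\le C(1+|x|+|y|)^{(\gamma-3)/2}|x-y| .$$

Apart from the bound on $p^*$, these are the conditions of [18, Assumption 4.1].

**Theorem 4.2 ($L^p$ convergence rates of the schemes).** *Under Assumptions 3.6 and 4.1, both (2.1) and (2.2) have unique solutions, and*
$$\Big\|\max_{0\le n\le N}|X_{t_n}-Y_n|\Big\|_p\le C\big(1+\|X_0\|_{p(2\gamma-1)}^{2\gamma-1}\big)\,h .$$

We estimate the residual in a general domain, so that the estimate also serves in Section 5. Let $X^x$ denote the solution started at $x$, and let $R^x$ be its first residual.

**Assumption 4.3 (Local scales).** The solutions $X^x$ exist in $D$. There are $r>p$ and Borel functions $\ell:D\to(0,\infty)$ and $\Gamma:D\to[1,\infty)$ with the following properties, where $\ell=\ell(x)$ and $\Gamma=\Gamma(x)$. The closed ball with center $x$ and radius $\ell/2$ lies in $D$. For distinct $y,z$ in this ball and $t\le T$,
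$$\frac{|\varphi(y)|}\ell+|\varphi'(y)|+\ell\,\frac{|\varphi'(y)-\varphi'(z)|}{|y-z|}+\frac{\|\varphi(X^x_t)\|_r}\ell\le\begin{cases}C\Gamma,&\varphi\in\{f,\eta G\},\\ C\Gamma^{1/2},&\varphi=g_j.\end{cases}$$

**Lemma 4.4.** *Let Assumption 4.3 hold and put $\Gamma_h=\min\{h\Gamma,1\}$. For $p\le p'<r$,*
$$\|R^x\|_{p'}\le Ch\ell\Gamma\,\Gamma_h^{1/2},\qquad|\mathbb ER^x|\le Ch\ell\Gamma\,\Gamma_h .$$

*Proof of Lemma 4.4.* Put $s=h\Gamma$. Bounding each term of $R^x$ separately, with the Burkholder–Davis–Gundy (BDG) inequality for $X_h^x-x$, gives $\|R^x\|_r\le C\ell(s^{1/2}+s)$. This settles the case $s\ge1$.

Suppose $s<1$. Let $\tau$ be the first time at which $|X^x_t-x|=\ell/2$, and put $\hat X_t=X^x_{t\wedge\tau}$. For every $k\ge2$, the BDG inequality gives
$$\Big\|\sup_{t\le h}|\hat X_t-x|\Big\|_k\le C_k\ell s^{1/2},\qquad\text{and hence}\qquad \mathbb P(\tau\le h)\le C_ks^{k/2}.$$
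Inserting these bounds in the stopped equation, we obtain for $t\le h$
$$|\mathbb E\hat X_t-x|\le C\ell s,\qquad\|\hat X_t-x-g(x)W_t\|_k\le C_k\ell s .$$
Taylor's formula on the ball then yields, for $\varphi\in\{f,F\}$,
$$\|\varphi(\hat X_t)-\varphi(x)\|_k\le C_k\ell\Gamma s^{1/2},\qquad|\mathbb E\varphi(\hat X_t)-\varphi(x)|\le C\ell\Gamma s .$$
It also shows that $\Theta^j_t=g_j(\hat X_t)-g_j(x)-g_j'(x)g(x)W_t$ satisfies $\|\Theta^j_t\|_k\le C_k\ell\Gamma^{1/2}s$. Consequently
$$\hat R=\int_0^h\big(f(\hat X_t)-f(x)\big)dt-h\big(F(\hat X_h)-F(x)\big)+\sum_j\int_0^h\Theta^j_t\,dW^j_t$$
obeys $\|\hat R\|_k\le C_k\ell s^{3/2}$ and $|\mathbb E\hat R|\le C\ell s^2$.

Finally, $R^x=\hat R$ on $\{\tau>h\}$. By Hölder's inequality, with $k$ large,
$$\|R^x-\hat R\|_{p'}\le C\ell\,\mathbb P(\tau\le h)^{1/p'-1/r}\le C\ell s^2 .\qquad∎$$

The coefficients in Assumption 4.3 are locally Lipschitz, so $X$ is a Markov process. Suppose Assumptions 3.1, 3.2 and 4.3 hold with $\omega\le\Gamma$. Then $w\le\Gamma_h$, and Theorem 3.3 and Lemma 4.4 give
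$$\mathbb E\max_{n\le N}|e_n|^p\le Ch^p\sum_{k<N}\mathbb EH(X_{t_k}),\qquad H=(\ell\Gamma)^p\,\Gamma_h^p\,w^{1-p}. \tag{4.1}$$
Finiteness of the right side ensures that the residuals belong to $L^p$.

*Proof of Theorem 4.2.* Local Lipschitz continuity and coercivity give a unique global solution. By Itô's formula, $\|X^x_t\|_k\le C(1+|x|)$ for $2\le k\le p^*$. The map $\Psi$ is continuous and strongly monotone, hence a homeomorphism of $\mathbb R^d$. So the scheme is uniquely solvable.

Take $\ell=1+|x|$ and $\Gamma=\ell^{\gamma-1}$. Assumption 4.1 gives the local bounds in Assumption 4.3. If $\gamma>1$, the moment bound there holds with $r=p^*/\gamma>p$. If $\gamma=1$, the coefficients are globally Lipschitz and any $r>p$ works. With $\omega=1$ we have $H\le h(1+|x|)^{p(2\gamma-1)}$, and (4.1) proves the theorem. ∎

## 5. Convergence rates of positivity preserving schemes

Throughout this section $D=(0,\infty)$ and $X_0=x_0>0$ is deterministic.

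### 5.1 The double implicit Milstein scheme for the 3/2 model

Apply (2.2) with $\theta=\eta=1$ to (1.1), and take $h_0=\min\{1,1/(2\mu)\}$. The scheme is
$$(1-\mu h)Y_{n+1}+h\big(\alpha+\tfrac34\beta^2\big)Y_{n+1}^2=Y_n\Big(1+\beta\sqrt{Y_n}\,\Delta W_n+\tfrac34\beta^2Y_n\Delta W_n^2\Big).$$
The right side is positive, so there is exactly one positive solution. Recall that $\lambda=\alpha/\beta^2$.

**Theorem 5.1.** *Let $p\ge2$.*

*(i) If $p<\lambda+1$, then $\max_{n\le N}\|X_{t_n}-Y_n\|_p\le Ch$.*

*(ii) If $p<\lambda+\frac12$, then $\big\|\max_{n\le N}|X_{t_n}-Y_n|\big\|_p\le Ch$.*

**Theorem 5.2.** *Let $\hat X_0,\dots,\hat X_N$ be arbitrary measurable functions of $(W_{t_1},\dots,W_{t_N})$. Consider either of the pairs*
$$(\mathcal D,\chi)=\big(|X_T-\hat X_N|,\ 2\lambda+2\big),\qquad(\mathcal D,\chi)=\Big(\max_{n\le N}|X_{t_n}-\hat X_n|,\ 2\lambda+1\Big).$$
*For all sufficiently large $N$,*
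$$\mathbb E\mathcal D^p\ge\begin{cases}c\,h^p\log(1/h),&2p=\chi,\\ c\,h^{\chi-p},&2p>\chi.\end{cases}$$
*The constant and the threshold for $N$ do not depend on the functions $\hat X_n$.*

Thus both conditions in Theorem 5.1 are necessary as well as sufficient. We prepare the proofs with two lemmas. The reciprocal $V=1/X$ is a Cox–Ingersoll–Ross process:
$$dV_t=\big((\lambda+1)\beta^2-\mu V_t\big)dt-\beta\sqrt{V_t}\,dW_t .$$

**Lemma 5.3.**

*(a) For $1\le r<2\lambda+2$ and $0<t\le T$, one has $\|X^x_t\|_r\le C\min\{x,1/t\}$.*

*(b) For $V_0=1/x_0$, $t\in[T/2,T]$ and $0<\tau\le1$, one has $\mathbb P(\tau\le V_t\le4\tau)\ge c\tau^{2\lambda+2}$.*

*(c) For any deterministic $V_0>0$, write $V_h-V_0=-\beta\sqrt{V_0}\,W_h+\Upsilon$. Then $\mathbb E\Upsilon\le(\lambda+1)\beta^2h$ and $\|\Upsilon\|_k\le C_kh(1+V_0)$ for all $k\ge2$, uniformly in $V_0$.*

*Proof of Lemma 5.3.* By [2], $V_t$ has the law of $c_t\chi^2_{4\lambda+4+2\Pi}$. Here $c_t=\beta^2(1-e^{-\mu t})/(4\mu)$ is comparable to $t$, and $\Pi$ is Poisson with mean $e^{-\mu t}V_0/(2c_t)$. For $r<2\lambda+2$,
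$$\mathbb E(\chi^2_{4\lambda+4+2j})^{-r}\le C(1+j)^{-r},\qquad \mathbb E(1+\Pi)^{-r}\le C(1+\mathbb E\Pi)^{-r}.$$
Thus $\mathbb EV_t^{-r}\le C(t+V_0)^{-r}$, which proves (a). The contribution of $\Pi=0$ to the density proves (b).

The same representation gives $\|V_t\|_k\le C_k(V_0+h)$ for $t\le h$. The BDG inequality then gives
$$\|V_t-V_0\|_k\le C_k\big(h+hV_0+\sqrt{hV_0}\big).$$
It follows that $\|\sqrt{V_t}-\sqrt{V_0}\|_k\le C_k(\sqrt h+h\sqrt{V_0})$. Indeed, for $V_0\ge h$ divide the last display by $\sqrt{V_0}$; for $V_0<h$ both square roots have norm $O(\sqrt h)$. Insert this bound in the equation for $V$ to obtain (c). ∎

For $x\ne y$ put $\xi=W_h/\sqrt h$, $\bar\lambda=\lambda+\frac34$, and
$$s=h\beta^2(x+y),\qquad \hat s=\frac s{1+\bar\lambda s},\qquad b=\beta\sqrt h\,\frac{x^{3/2}-y^{3/2}}{x-y}.$$
For $x=y$, define $b$ by continuity. Direct calculation gives
$$J=(x-y)(1-\mu h+\bar\lambda s),\qquad A=(x-y)\big(1+\tfrac34s\big),\qquad M=(x-y)\big(b\xi+\tfrac34s(\xi^2-1)\big). \tag{5.1}$$
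Moreover $s\le b^2\le\frac98s$. The upper bound follows from Jensen's inequality. The lower bound follows from $(x+y+\sqrt{xy})^2\ge(x+y)(x+y+2\sqrt{xy})$.

**Lemma 5.4.** *Let $2\le p<\lambda+1$, $\varsigma^2=\frac{31}{30}$ and $\delta=\lambda-\frac{31}{32}(p-1)>0$. Then*
$$\|A+\varsigma M\|_p\le(1+2\mu h)(1-\delta\hat s)|J| .$$

*Proof of Lemma 5.4.* First, $\|\xi^2\|_p\le p$. For $2\le p\le3$ this follows from Lemma 3.4(ii), because $1+2(p-1)^2\le p^2$. It extends to all $p\ge 2$ by $\mathbb E|\xi|^{2p+2}=(2p+1)\mathbb E|\xi|^{2p}$ and $(1+1/p)^p\ge2$.

Let $a_0=1+(\frac34-\frac38\varsigma)s\ge1$ and write
$$A+\varsigma M=(x-y)\Big(\big[a_0+\varsigma b\xi+\tfrac38\varsigma s(\xi^2-1)\big]+\tfrac38\varsigma s\xi^2\Big).$$
By Lemma 3.4(ii), the squared $L^p$ norm of the term in square brackets is at most
$$a_0^2+\tfrac98(p-1)\varsigma^2s+\tfrac9{32}(p-1)^2\varsigma^2s^2\le\big(a_0+\tfrac9{16}(p-1)\varsigma^2s\big)^2 .$$
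The triangle inequality and $\frac38\varsigma+\frac9{16}\varsigma^2\le\frac{31}{32}$ give
$$\|A+\varsigma M\|_p\le|x-y|\big(1+\tfrac34s+\tfrac{31}{32}(p-1)s\big)=|x-y|(1+\bar\lambda s)(1-\delta\hat s).$$
Finally, $|J|\ge(1-\mu h)(1+\bar\lambda s)|x-y|$ and $(1-\mu h)^{-1}\le1+2\mu h$. ∎

*Proof of Theorem 5.1.* Take $\ell=x$ and $\omega=\Gamma=1+x$. The quantity $\hat s$ is comparable to $\min\{s,1\}$, so $w(x)\le h+C\hat s$. Lemma 5.4 therefore implies Assumption 3.1. Lemma 5.3(a) gives Assumption 4.3 for any $r\in(p,\lambda+1)$.

In (4.1) we have $H\le h(1+x)^{2p+1}$. Lemma 5.3(a) now proves (ii).

To prove (i), we introduce a weight that discounts errors committed at large values of $X$ well before the final time. Fix $n$ and a small $\varepsilon\in(0,1]$. Until $\varepsilon$ is chosen, $C$ is independent of $\varepsilon$, while $C_\varepsilon$ may depend on it. Define
$$v=v(x)=\frac1x+\frac{\beta^2h}{\varepsilon^2},\qquad\phi_k(x)=\frac{v}{v+\varepsilon(t_n-t_k)},\qquad u=\frac{\beta^2h}v,\qquad\Xi=hx(1+x).$$
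Then
$$u\le\min\{s,\varepsilon^2\},\qquad u\le(1+\bar\lambda\varepsilon^2)\hat s,\qquad u+h\le Cw. \tag{5.2}$$
Put $Z=A+M+R^x$. We claim that, for small enough $\varepsilon$ and all $k<n$,
$$\mathbb E\big[\phi_{k+1}(X^x_h)|Z|^p\big]\le\phi_k(x)\big((1+C_\varepsilon h)|J|^p+C_\varepsilon\Xi^pw\big). \tag{5.3}$$

*Step 1: the unweighted estimate.* For a fixed $p'\in(p,r)$, Lemma 4.4 gives $\|R^x\|_{p'}\le C\Xi\sqrt w$ and $|\mathbb ER^x|\le C\Xi w$. Apply Lemma 3.5 with parameter $\varepsilon w$, and use Lemma 5.4. This yields
$$\mathbb E|Z|^p\le(1+Ch-\delta\hat s+C\varepsilon\hat s)|J|^p+C_\varepsilon\Xi^pw. \tag{5.4}$$

*Step 2: the change in the weight.* Let $V_0=1/x$. Since $\phi_{k+1}$ is concave as a function of $v$,
$$\phi_{k+1}(X_h^x)\le\phi_k(x)\Big(1+\frac{\varepsilon h}v\Big)(1+\zeta),\qquad\zeta=\vartheta\,\frac{V_h-V_0}v, \tag{5.5}$$
where $\vartheta=1-\phi_{k+1}(x)\in[0,1]$. By Lemma 5.3(c), $\zeta=-\nu\xi+\zeta'$ with $\nu=\vartheta\beta\sqrt{hV_0}/v$. For every $j\ge2$,
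$$0\le\nu\le\sqrt u,\qquad\|\zeta'\|_j\le C_j(u+h),\qquad\mathbb E\zeta\le\vartheta(\lambda+1)u .$$
Since $b\ge\beta\sqrt{hx}$, we also have $\nu b\ge\vartheta u$.

*Step 3: the correlation between weight and error.* By (5.1),
$$|A|\le(1+2\mu h)|J|,\qquad \|M\|_j\le C_j\sqrt{\hat s}\,|J|,\qquad \mathbb E[\xi M]=(x-y)b.$$
Expand $|Z|^p$ around $A$ using (3.4), multiply by $\zeta$, and apply Hölder's inequality. We obtain
$$\mathbb E[\zeta|Z|^p]\le|A|^p\Big(\mathbb E\zeta-\frac{p\nu b}{1+3s/4}\Big)+C\,\mathrm{Err},$$
where
$$\mathrm{Err}=\big((u+h)\sqrt{\hat s}+\sqrt{u+h}\,\hat s\big)|J|^p+\sqrt{u+h}\,\Big(|J|^{p-1}\|R^x\|_{p'}+|J|^{p-2}\|R^x\|_{p'}^2+\|R^x\|_{p'}^p\Big).$$
By Step 2 and (5.2), the first term is at most
$$u(\lambda+1-p+C\hat s)|A|^p\le\big((\lambda+1-p)\hat s+C\varepsilon\hat s+Ch\big)|J|^p .$$
The $R^x$ terms in $\mathrm{Err}$ are at most $Cw(|J|^{p-1}\Xi+|J|^{p-2}\Xi^2+\Xi^p)$. Using (5.2), Young's inequality and $\sqrt h\,\hat s\le C\varepsilon\hat s+h/\varepsilon$, we find
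$$\mathrm{Err}\le(C\varepsilon\hat s+C_\varepsilon h)|J|^p+C_\varepsilon\Xi^pw .$$

Add these estimates to (5.4). Note that $\delta-(\lambda+1-p)=(p-1)/32$ and $\varepsilon h/v\le C\varepsilon\hat s$. By (5.5), the left side of (5.3) is at most
$$\phi_k(x)\Big[\Big(1+C_\varepsilon h-\frac{p-1}{32}\hat s+C\varepsilon\hat s\Big)|J|^p+C_\varepsilon\Xi^pw\Big].$$
Fixing $\varepsilon$ small enough proves (5.3).

*Step 4: summation.* Since $\phi_n=1$ and $J_0=0$, the Markov property and (5.3) give
$$\mathbb E|J_n|^p\le C\sum_{k<n}\mathbb E\big[(\phi_k\Xi^pw)(X_{t_k})\big].$$
For $x\le1$ we have $w\le2h$, and for $x\ge1$ we have $vw\le Ch$. Together with $\phi_k\le1$, this implies
$$\phi_kw\le Ch\min\{1+x,(t_n-t_k)^{-1}\}.$$
Choose $\iota\in(0,1]$ with $2p+\iota<2\lambda+2$. By Lemma 5.3(a),
$$\mathbb E|J_n|^p\le Ch^p\sup_{t\le T}\mathbb E(1+X_t)^{2p+\iota}\;h\sum_{k<n}(t_n-t_k)^{\iota-1}\le Ch^p .$$
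This proves (i). ∎

*Proof of Theorem 5.2.* We consider blocks of $L$ consecutive steps, of length $\tau=Lh$. We will find $L_0$, $\tau_0$ and $c_1>0$ such that
$$\mathbb P(\mathcal D\ge c_1h\tau^{-2})\ge c\tau^\chi\qquad\text{whenever }L\ge L_0\text{ and }\tau\le\tau_0. \tag{5.6}$$

*Step 1: one block.* Let $k\le N-L$ and $E_k=\{\tau\le V_{t_k}\le4\tau\}$. For $t\in[0,1]$ put
$$B_t=\tau^{-1/2}(W_{t_k+\tau t}-W_{t_k}),\qquad U_t=\big(V_{t_k+\tau t}/\tau\big)^{1/2}.$$
Itô's formula gives
$$U_t=U_0+\int_0^t\psi(U_s)\,ds-\frac\beta2B_t,\qquad\psi(u)=\frac au-\frac{\mu\tau u}2,\qquad a=\frac\alpha2+\frac38\beta^2. \tag{5.7}$$
Choose $\tau_0\le\min\{1,T/2\}$ so that $\psi\ge0$ on $I=[\frac12,3+2a]$ whenever $\tau\le\tau_0$. Then $\psi\le2a$ on $I$, and its first three derivatives are bounded there uniformly in $\tau$.

Write $B=\bar B+B^\circ$, where $\bar B$ interpolates $B$ linearly at the points $j/L$. The process $B^\circ$ consists of $L$ independent Brownian bridges and is independent of $(\mathcal F_{t_k},\bar B)$. For $z\in[-1,1]$, let $U(t,z)$ solve (5.7) with $\bar B+zB^\circ$ in place of $B$.

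Suppose that $E_k$ occurs and
$$\sup|\bar B|\le\frac1{4\beta},\qquad\sup|B^\circ|\le L^{-2/5}\le\frac1{4\beta}. \tag{5.8}$$
Since $U_0\in[1,2]$, a first exit argument shows that $U(t,z)$ stays in the interior of $I$. Differentiating (5.7) in $z$ and applying Gronwall's inequality gives $|\partial_z^jU|\le CL^{-2j/5}$ for $j=1,2,3$. Solve the linear equation for $\partial_zU$ at $z=0$ and use Taylor's formula. The second-order terms cancel, so
$$U(1,1)-U(1,-1)=\beta\int_0^1\mathcal K_tB^\circ_t\,dt+O(L^{-6/5}),$$
where
$$\mathcal K_t=-\psi'(U(t,0))\exp\Big(\int_t^1\psi'(U(s,0))\,ds\Big)\ge c .$$

The kernel $\mathcal K$ depends only on $U_0$ and $\bar B$. Its lower bound needs only $E_k$ and the first condition in (5.8). Given $U_0$ and $\bar B$, the integral is therefore centered Gaussian. Bridge covariances are nonnegative, and the integral of a bridge of length $1/L$ has variance $1/(12L^3)$. Hence the conditional variance is at least $cL^{-2}$, and the integral has modulus at least $c/L$ with conditional probability at least $\frac12$.

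Furthermore,
$$\mathbb P(\sup|B^\circ|>L^{-2/5})\le2L\exp(-2L^{1/5}),\qquad \mathbb P\Big(\sup|\bar B|\le\frac1{4\beta}\Big)\ge\mathbb P\Big(\sup|B|\le\frac1{4\beta}\Big)>0.$$
Thus, for $L\ge L_0$ and on $E_k$, there is conditional probability at least $c$, given $\mathcal F_{t_k}$, that (5.8) holds and $|U(1,1)-U(1,-1)|\ge c/L$.

Let $\tilde W$ be obtained from $W$ by replacing $B^\circ$ with $-B^\circ$ on this block, and let $\tilde X$ be the corresponding solution. Then $\tilde W$ is a Brownian motion that agrees with $W$ on $[0,t_k]$ and at every grid point. On the event just described,
$$|X_{t_{k+L}}-\tilde X_{t_{k+L}}|=\tau^{-1}\big|U(1,1)^{-2}-U(1,-1)^{-2}\big|\ge2c_1h\tau^{-2}.$$
The approximation $\hat X_{k+L}$ is the same for both paths, so one of the two errors is at least $c_1h\tau^{-2}$. The two paths have the same law. Therefore every $E\subset E_k$ in $\sigma(W_t:t\le t_k)$ satisfies
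$$\mathbb P\big(E\cap\{|X_{t_{k+L}}-\hat X_{k+L}|\ge c_1h\tau^{-2}\}\big)\ge c\,\mathbb P(E). \tag{5.9}$$

*Step 2: proof of (5.6).* For the error at time $T$, take $k=N-L$ and $E=E_k$ in (5.9), and use Lemma 5.3(b).

For the maximal error, let $\mathcal N$ count the events $E_{N-jL}$, $1\le j\le T/(2\tau)$, that occur. Lemma 5.3(b) gives $\mathbb E\mathcal N\ge c\tau^{2\lambda+1}$. Lemma 5.3(a) with $r=2$ gives
$$\sup_x\mathbb P\big(X^x_{i\tau}\ge1/(4\tau)\big)\le Ci^{-2}\qquad(i\tau\le T).$$
The Markov property at the earliest occurrence therefore yields $\mathbb E\mathcal N\le C\,\mathbb P(\mathcal N\ge1)$. Split $\{\mathcal N\ge1\}$ according to the earliest occurrence, apply (5.9) to each part, and sum. This proves (5.6).

*Step 3: moments.* Take $\tau_j=2^jL_0h\le\tau_0$ for $j\ge0$. The levels $c_1h\tau_j^{-2}$ form a geometric sequence, so (5.6) gives
$$\mathbb E\mathcal D^p\ge c\sum_j(h\tau_j^{-2})^p\,\mathbb P(\mathcal D\ge c_1h\tau_j^{-2})\ge ch^p\sum_j\tau_j^{\chi-2p}.$$
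If $2p=\chi$, count the terms. If $2p>\chi$, keep the term $j=0$. ∎

### 5.2 The double implicit Milstein scheme for the Lotka–Volterra model

Consider $dX_t=(bX_t-aX_t^2)\,dt+\sigma X_t\,dW_t$ with $a,b,\sigma>0$. For $\theta=\eta=1$ and $h_0=\min\{1,1/(2b)\}$, the scheme has a unique positive solution [18, Section 5.2].

**Theorem 5.5.** *For every $p\ge2$, one has $\big\|\max_{n\le N}|e_n|\big\|_p\le Ch$.*

*Proof of Theorem 5.5.* Here $|J|\ge(1-bh)|x-y|$ and $A=(1+\sigma^2h/2)(x-y)$. Both $g$ and $G$ are linear, so (3.1) gives Assumption 3.1 with $\omega=1$. The explicit solution satisfies $X^x_t\le x\exp(bt+\sigma W_t)$. Hence Assumption 4.3 holds with $\ell=x$, $\Gamma=1+x$ and any $r$. Apply (4.1) with $H\le h(1+x)^{3p}$. ∎

### 5.3 The semi-implicit Milstein scheme for the Ait-Sahalia model

Equation (1.2) has a unique positive global solution [17, Theorem 2.1]. Take $\theta=1$, $\eta=0$ and $h_0=\min\{1,1/(2\alpha_1)\}$. Then $\Psi$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$, so the scheme has a unique positive solution.

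**Theorem 5.6.** *Let $p\ge2$. Suppose that either $\kappa+1>2\rho$, or $\kappa+1=2\rho$ and*
$$\frac{\alpha_2}{\sigma^2}>\max\Big\{\frac{p\kappa-1}2,\ \frac{(p-1)(\kappa+1)}{2\sqrt2}\Big\}. \tag{5.10}$$
*Then $\big\|\max_{n\le N}|e_n|\big\|_p\le Ch$.*

*Proof of Theorem 5.6.* We first check stability. Put $z_\iota=(x^\iota-y^\iota)/(x-y)$. We have $A=x-y$ and
$$|J|\ge(1-\alpha_1h)(1+\alpha_2hz_\kappa)|x-y|,\qquad z_\kappa\ge x^{\kappa-1}.$$
Jensen's inequality gives $z_\rho^2\le\frac{\rho^2}{2\rho-1}z_{2\rho-1}\le\rho z_{2\rho-1}$. Hence (3.1) yields
$$\|A+\varsigma M\|_p\le(1+h\Lambda)|x-y|,\qquad\Lambda=\frac{\varsigma^2(p-1)\rho\sigma^2}{\sqrt2}\,z_{2\rho-1}.$$
For $\varsigma$ close to $1$, there is $c\in(0,1)$ with $\Lambda\le(1-c)\alpha_2z_\kappa+C$. In the critical case this follows from (5.10). In the other case it follows from $z_{2\rho-1}\le\varepsilon z_\kappa+C_\varepsilon$ for every $\varepsilon>0$, as observed in [18]. Thus
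$$\|A+\varsigma M\|_p\le\Big(1+Ch-c\,\frac{\alpha_2hz_\kappa}{1+\alpha_2hz_\kappa}\Big)|J|,$$
and Assumption 3.1 holds with $\omega=1+x^{\kappa-1}$.

Next choose $r>p$, requiring $r\kappa<1+2\alpha_2/\sigma^2$ in the critical case. Comparing leading powers at zero and infinity shows that the generator $\mathcal A$ of (1.2) satisfies
$$\mathcal Ax^j\le C-cx^{j+\kappa-1}\quad(2\le j\le r\kappa),\qquad\mathcal Ax^{-j}\le C_j\quad(j\ge\kappa). \tag{5.11}$$
Consequently $\|X^x_t\|_{r\kappa}\le C(1+x)$ and $\|1/X_t^x\|_j\le C_j(1+1/x)$ for every $j\ge1$. Assumption 4.3 follows with $\ell=x$ and $\Gamma=1+x^{-2}+x^{\kappa-1}$. In (4.1),
$$H(x)\le Chx^{-3p}+CH_1(x),\qquad H_1(x)=x^{p\kappa}\min\{hx^{\kappa-1},1\}.$$
The inverse moment bounds control the sum of the first term.

For the second term, put $y(t)=\mathbb E(X^x_t)^{p\kappa}$. By (5.11), localization, Fatou's lemma and Jensen's inequality,
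$$y(t)\le y(t')+C(t-t')-c\int_{t'}^ty(s)^{1+(\kappa-1)/(p\kappa)}\,ds\qquad(t'\le t).$$
If $y\ge x^{p\kappa}/2$ throughout $[0,h]$, this gives $y(h)\le x^{p\kappa}+Ch-chx^{p\kappa+\kappa-1}$. Otherwise it gives $y(h)\le x^{p\kappa}/2+Ch$. In both cases,
$$y(h)\le x^{p\kappa}+Ch-cH_1(x).$$
The Markov property and telescoping yield $\sum_k\mathbb EH_1(X_{t_k})\le C$. Now (4.1) proves the theorem. ∎

**Remark 5.7.** When $\kappa+1>2\rho$, order one in every $L^p$ was already known for the Lamperti backward Euler method [14]. The Milstein type results in [3, 9, 18] are in mean square. In the critical case with $p=2$, condition (5.10) reads
$$\frac{\alpha_2}{\sigma^2}>\max\Big\{\kappa-\frac12,\ \frac{\kappa+1}{2\sqrt2}\Big\}.$$
The first entry is replaced by $2\kappa-\frac32$ in [18], while [9] requires $\alpha_2/\sigma^2\ge4\kappa+\frac12$. For $\kappa=2$, the threshold in [18] thus drops from $\frac52$ to $\frac32$.

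## 6. Conclusion

Under the stated stability and growth conditions, the implicit Milstein methods have order one in $L^p$ for every $p\ge2$, with the maximum over the grid inside the norm. This answers the question in [18]. For the 3/2 model, the double implicit scheme has order one in exactly the parameter range in which any method based on the same equidistant Brownian values can have it. We do not claim that Assumption 3.6 or condition (5.10) is necessary. The lower bounds do not cover adaptive meshes.
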